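\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dv}{\operatorname{div}}

\title[$2$-adic Galois images via $2$-descent]{Bounding $2$-adic Galois images of hyperelliptic Jacobians via $2$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of the curve $y^2 = f(x)(x-\lambda)$ over a number field, where $f$ is monic and irreducible and both $f$ and $\lambda$ are integral. Yelton showed that a single odd prime dividing $f(\lambda)$ but not the discriminant of $f$ forces the $2$-adic Galois image of $J$ to contain an explicit congruence subgroup. We give a short proof of his theorem with the same bounds. A $2$-descent and a Newton polygon replace the \'etale fundamental groups and N\'eron models of the earlier proofs. We also prove a corrected form of his variant for the curves $y^2 = f(x)(x-\lambda)(x-\lambda')$.
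\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Let $K$ be a number field with ring of integers $\mathcal{O}_K$, and let $J$ be the Jacobian of a hyperelliptic curve of genus $g \geq 1$ over $K$. For a prime $\ell$, the group $\Gal(\bar K/K)$ acts on the Tate module $T_\ell(J)$ and multiplies the Weil pairing by the cyclotomic character. Its image $G_\ell$ is therefore a closed subgroup of $\GSp(T_\ell(J))$. We write $\Gamma(2^k)$ for the kernel of reduction modulo $2^k$ on $\Sp(T_2(J))$, and $v_2$ and $v_{\mathfrak p}$ for the normalized valuations at $2$ and at a prime $\mathfrak p$ of $K$.

Zarhin \cite{Z02, Z10, Z16} proved that $G_\ell$ is open for several classes of curves whose defining polynomials have large Galois groups. Hall \cite{Hall} and Anni and Dokchitser \cite{AD} obtained large images modulo $\ell$ using inertia at primes where two roots of the polynomial meet. Yelton \cite{Y} used such primes to bound the index of $G_2$ explicitly, assuming only irreducibility. Our purpose is to give a simpler proof of his main theorem, which reads as follows. (His statement of part (a) leaves out the prime $\ell$ below $\mathfrak p$.)

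\begin{thm}[{\cite[Theorem 1.1]{Y}}] \label{main1}
Let $f \in \mathcal{O}_K[x]$ be monic and irreducible, of degree $d \geq 2$ and discriminant $\Delta$. Let $\lambda \in \mathcal{O}_K$, and let $J$ be the Jacobian of $y^2 = f(x)(x-\lambda)$. Assume that $m := v_{\mathfrak p}(f(\lambda)) \geq 1$ for some prime $\mathfrak p \nmid 2\Delta$, and put $n = v_2(m)+1$.

a) For every prime $\ell$, the group $G_\ell$ is open in $\GSp(T_\ell(J))$.

b) The group $G_2 \cap \Sp(T_2(J))$ strictly contains $\Gamma(2^{2n})$. When $d = 3$, it strictly contains $\Gamma(2^n)$.
\end{thm}

The same proof gives the two-parameter variant \cite[Theorem 1.2]{Y}, with two necessary corrections.

\begin{thm} \label{main2}
With $f$ as above, let $J$ be the Jacobian of $y^2 = f(x)(x-\lambda)(x-\lambda')$, where $\lambda \neq \lambda'$ lie in $\mathcal{O}_K$. Assume that $m := v_{\mathfrak p}(f(\lambda)) \geq 1$ for some prime $\mathfrak p \nmid 2\Delta f(\lambda')$ and that $m' := v_{\mathfrak p'}(\lambda-\lambda') \geq 1$ for some prime $\mathfrak p' \nmid 2\Delta f(\lambda)$. Put $n = v_2(m)+1$ and $n' = \max\{v_2(m), v_2(m')\}+1$.

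a) For every prime $\ell$, the group $G_\ell$ is open in $\GSp(T_\ell(J))$.

b) The group $G_2 \cap \Sp(T_2(J))$ strictly contains $\Gamma(2^{2n})$ if $d$ is even, and $\Gamma(2^{n+n'})$ if $d$ is odd. When $d = 2$, it contains $\Gamma(2^{n'})$.
\end{thm}

\begin{rmk}
In \cite{Y} our condition $\mathfrak p \nmid f(\lambda')$ is replaced by the weaker condition $\mathfrak p \nmid \lambda-\lambda'$. That condition allows $K = \qq$, $f = x^4+1$, $(\lambda,\lambda') = (3,-3)$, $\mathfrak p = (41)$, $\mathfrak p' = (3)$. But the genus-$2$ curve $y^2 = (x^4+1)(x^2-9)$ covers the elliptic curve $y^2 = (t^2+1)(t-9)$, so no $G_\ell$ is open.

The containment for $d = 2$ is stated in \cite{Y} to be strict. It is an equality for $K = \qq$, $f = x^2+1$, $(\lambda,\lambda') = (2,-1)$, $\mathfrak p = (5)$, $\mathfrak p' = (3)$. Here $n' = 1$, and $G_2 \cap \Sp(T_2(J)) \subseteq \Gamma(2)$ because $J[2]$ is rational over $\qq(\mu_4)$.
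\end{rmk}

The core of Yelton's proof is a full description of inertia at a prime where two roots meet: it acts through the $2m$th power of a transvection whose direction is known modulo $2$. He derives this in \cite[\S2]{Y} from Dehn twists and the comparison of fundamental groups in \cite{HY}. A second derivation in \cite[\S6]{Y}, due to a referee, uses N\'eron models and Grothendieck's monodromy pairing \cite{SGA7}. More general descriptions of inertia have been obtained from semistable models \cite{DDMM} and, for split degenerate curves, from Mumford uniformization \cite{Y25}.

Our observation is that the full description is not needed. To find a congruence subgroup, it is enough to know how inertia acts on the \emph{first} group $J[2^{k+1}]$ on which it acts nontrivially, and to bound $k$. The points of that group are halves of rational points, so the action is given by an ordinary $2$-descent. The bound on $k$ comes from a Newton polygon. No model of the curve or of its Jacobian is required. The passage from these elements to a congruence subgroup, by conjugating the prime and taking commutators, is Yelton's; we prove it in a shorter form that needs only leading terms. Openness for odd $\ell$ then follows from the case $\ell = 2$ by a standard argument, which we include. That step alone uses a deep theorem, namely Faltings' (see Remark \ref{odd}).

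The paper has three further sections. We make the local computation in \S\ref{S2}, do the group theory in \S\ref{S3}, and prove both theorems in \S\ref{S4}.

\section{Hyperelliptic Jacobians over local fields and division by $2$} \label{S2}

Let $C : y^2 = h(x)$ be a smooth projective curve of genus $g \geq 1$ in characteristic $0$, with $h$ monic and squarefree, and let $J$ be its Jacobian. Let $\mathfrak B$ be the set of its $2g+2$ branch points: the roots of $h$, together with $\infty$ if $\deg h$ is odd. Write $W_a$ for the point above $a \in \mathfrak B$, and put $c_{a,b} = [W_a - W_b] \in J[2]$. We denote by $\langle \cdot,\cdot \rangle$ the additively written Weil pairing on $T_2(J)$ and on $J[2] = T_2(J)/2T_2(J)$. We use the following classical facts.

\begin{enumerate}
\item[(F1)] The rule $c_{a,b} \mapsto \{a,b\}$ identifies $J[2]$ with the group of even subsets of $\mathfrak B$ modulo complementation, and the pairing with the parity of the intersection \cite[Chapter IIIa, \S\S2, 6]{Mum}. In particular, for fixed $b$, any $2g$ of the classes $c_{a,b}$ with $a \neq b$ form a basis, and any two distinct ones pair to $1$.

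\item[(F2)] If functions $\phi, \psi$ have divisors with disjoint supports, then $\phi(\dv\psi) = \psi(\dv\phi)$ (Weil reciprocity). If these divisors are $2Z$ and $2Y$ respectively, then $(-1)^{\langle [Y],[Z] \rangle} = \phi(Y)/\psi(Z)$; see \cite{Howe}.

\item[(F3)] If a nonzero Laurent series over a complete nonarchimedean field converges on an open annulus containing the circle $v(u) = r$, then its number of zeros on that circle, with multiplicity, is the width of the side of slope $-r$ of its Newton polygon \cite{Laz}.
\end{enumerate}

For the rest of this section, the ground field $F$ is complete for a normalized discrete valuation $v$, with valuation ring $R$, uniformizer $\pi$, and algebraically closed residue field of odd characteristic. Put $I = \Gal(\bar F/F)$. We assume that the roots of $h$ lie in $R$ and that exactly one pair of them, $\{\alpha,\beta\}$, is congruent modulo $\pi$. Put
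$$m = v(\alpha-\beta), \qquad c = c_{\alpha,\beta}, \qquad \mathfrak B' = \mathfrak B \smallsetminus \{\alpha,\beta\}.$$
Since $C(F) \neq \varnothing$, the group $J(F)$ is the group of $F$-rational divisors of degree $0$ modulo divisors of elements of $F(C)^\times$.

The first lemma is the usual $2$-descent computation (compare \cite{Sch}).

\begin{lemma} \label{descent}
If $P \in J(\bar F)$ and $2P \in J(F)$, then $\sigma P - P \in \{0, c\}$ for all $\sigma \in I$.
\end{lemma}

\begin{proof}
By (F1), the only classes orthogonal to $c_{a,b}$ for all distinct $a, b \in \mathfrak B'$ are $0$ and $c$. So we fix such $a, b$ and show that $\langle \sigma P - P, c_{a,b} \rangle = 0$. Put $Z = W_a - W_b$ and $\phi = (x-a)/(x-b)$, reading $x - \infty$ as $1$. Then $\dv\phi = 2Z$.

Let $Q = (x_0,y_0)$ be an affine point with $y_0 \neq 0$, defined over a finite extension $F'$ of $F$. We claim that $\phi(Q)$ has even valuation in $F'$. If $x_0$ is integral, then each of $x_0-a$ and $x_0-b$ is either a unit or the only nonunit linear factor of $h(x_0) = y_0^2$. If $x_0$ is not integral, then all the linear factors have the same valuation, and this valuation is even when $\deg h$ is odd. The claim follows in both cases. Units of $F'$ are squares, so $\phi(Q)$ is a square. Taking norms, we find that $\phi(E)$ is a square in $F$ for every $F$-rational divisor $E$ supported on affine points with $y \neq 0$.

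Choose divisors $D$ and $E$ supported on such points and representing $P$ and $2P$, with $E$ rational over $F$. Write $2D - E = \dv\psi$ and put $z = \phi(D)/\psi(Z)$. Weil reciprocity gives $z^2 = \phi(2D)/\phi(2D-E) = \phi(E)$, so $z \in F$. Since $\dv(\sigma\psi/\psi) = 2(\sigma D - D)$, we get
$$(-1)^{\langle \sigma P - P,\, c_{a,b} \rangle} = \frac{\phi(\sigma D - D)}{(\sigma\psi/\psi)(Z)} = \frac{\sigma z}{z} = 1,$$
as required.
\end{proof}

The homomorphism $\tau$ in the next proof is a hands-on version of the familiar map to the component group (compare \cite{BR}). For a Tate curve it is the valuation $F^\times/q^{\zz} \to \zz/v(q)\zz$.

\begin{lemma} \label{newton}
If $k \geq 1$ and $J[2^k] \subseteq J(F)$, then $k \leq v_2(m)+1$.
\end{lemma}

\begin{proof}
Translate $x$ so that $\beta = -\alpha$; then $v(\alpha) = m$. The polynomial $h(x)/(x^2-\alpha^2)$ has unit constant term, so it equals $s(x)^2$ for some $s \in R[[x]]^\times$. On $U = \{Q \in C(\bar F) : v(x(Q)) > 0\}$ define
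$$u = x + y/s(x), \qquad u' = x - y/s(x), \qquad \text{so that } uu' = \alpha^2.$$
Then $u$ is an $I$-equivariant analytic isomorphism from $U$ onto the annulus $0 < v(u) < 2m$, with inverse
\begin{equation} \label{inverse}
x = (u+u')/2, \qquad y = s(x)(u-u')/2.
\end{equation}
For an $F$-rational divisor $D = \sum n_Q Q$, the product $\prod_{Q \in U} u(Q)^{n_Q}$ lies in $F^\times$. Let $\tau(D) \in \zz$ be its valuation.

We claim that $\tau(\dv\psi) \in 2m\zz$ for all $\psi \in F(C)^\times$. It is enough to treat $\psi = A(x) + B(x)y$ with $A, B \in R[x]$ not both divisible by $\pi$. Substituting (\ref{inverse}) turns $\psi$ into a series $\Psi(u,u') \in R[[u,u']]$. We have
$$\Psi(2x,0)\,\Psi(0,2x) = A^2 - B^2x^2s^2 \equiv A^2 - B^2h \not\equiv 0 \pmod \pi,$$
because $h$ has a simple root modulo $\pi$. Now replace each product $uu'$ by $\alpha^2$. This gives the Laurent expansion
$$\psi = \sum_{i \geq 0} b_i u^i + \sum_{j \geq 1} b_{-j}\,\alpha^{2j} u^{-j} \qquad (b_i, b_{-j} \in R),$$
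where $\sum_{i \geq 0} b_i t^i \equiv \Psi(t,0)$ and $\sum_{j \geq 0} b_{-j}t^j \equiv \Psi(0,t)$ modulo $\pi$. Hence there are least integers $i, j \geq 0$ for which $b_i$ and $b_{-j}$ are units. The points defining the Newton polygon lie on or above both lines through the origin of slopes $-2m$ and $0$. The rightmost point on the first line is $(-j,2mj)$, and the leftmost on the second is $(i,0)$. So the sides with slopes strictly between $-2m$ and $0$ join these two points. By (F3), the sum of the valuations of the zeros in the annulus is the total drop $2mj$. This proves the claim.

Thus $\tau$ induces a homomorphism $J(F) \to \zz/2m\zz$. For $a \in \mathfrak B'$ we have $\tau(c_{\alpha,a}) = m$, since $u(W_\alpha) = \alpha$ and $W_a \notin U$. By hypothesis $c_{\alpha,a} \in 2^{k-1}J(F)$, so $2^{k-1}$ divides an odd multiple of $m$.
\end{proof}

For a subgroup $G \subseteq \Sp(T_2(J))$ and $k \geq 1$, define the set of \emph{leading terms of level $k$} by
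$$L_k(G) = \{X \bmod 2 \ : \ X \in \End(T_2(J)), \ 1 + 2^kX \in G\} \subseteq \End(J[2]).$$
If $1 + 2^kX$ is symplectic, then $\langle Xw,w' \rangle + \langle w,Xw' \rangle + 2^k\langle Xw,Xw' \rangle = 0$. Therefore $L_k(G)$ lies in the space $S$ of self-adjoint endomorphisms of $J[2]$. For $e \in J[2]$, define $N_e \in S$ by $N_e(w) = \langle w,e \rangle e$.

\begin{prop} \label{local}
The image $G_I$ of $I$ lies in $\Sp(T_2(J))$, and $N_c \in L_k(G_I)$ for every $k \geq v_2(m)+1$.
\end{prop}

\begin{proof}
The first assertion holds because $\mu_{2^\infty} \subset F$. We have $J[2] \subseteq J(F)$, so by Lemma \ref{newton} there is a greatest $k$ with $J[2^k] \subseteq J(F)$, and $1 \leq k \leq v_2(m)+1$. Some $\sigma \in I$ then acts as $1 + 2^kX$ with $\bar X := X \bmod 2$ nonzero. The image of $\bar X$ is $(\sigma-1)J[2^{k+1}]$, which is $\{0,c\}$ by Lemma \ref{descent}. Being self-adjoint, $\bar X$ has kernel $c^\perp$. Hence $\bar X = N_c$. Since $(1+2^kX)^2 = 1 + 2^{k+1}(X + 2^{k-1}X^2)$ and $N_c^2 = 0$, repeated squaring gives the same leading term at every higher level.
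\end{proof}

\section{Subgroups with prescribed leading terms} \label{S3}

We keep the notation $L_k$, $S$ and $N_e$. The following is the commutator argument of \cite[\S3]{Y}, applied to leading terms instead of transvections.

\begin{prop} \label{group}
Let $G \subseteq \Sp(T_2(J))$ be a closed subgroup, and let $1 \leq n \leq n'$. Let $c_1, \dots, c_{2g}$ be a basis of $J[2]$ with $\langle c_i,c_j \rangle = 1$ for $i \neq j$. Assume that $N_{c_i} \in L_k(G)$ for all $i < 2g$ and $k \geq n$, and that $N_{c_{2g}} \in L_k(G)$ for all $k \geq n'$.

a) We have $G \supsetneq \Gamma(2^{n+n'})$.

b) If $g = 1$ and also $N_{c_1+c_2} \in L_k(G)$ for all $k \geq n'$, then $G \supseteq \Gamma(2^{n'})$.
\end{prop}

\begin{proof}
Write $L_k = L_k(G)$ and $N_i = N_{c_i}$. Multiplying elements of $\Gamma(2^k)$ adds their leading terms. So $L_k$ is a subspace of $S$, and if $L_k = S$ then $\Gamma(2^k) \subseteq G\,\Gamma(2^{k+1})$. Since $G$ is closed, it follows that $G \supseteq \Gamma(2^r)$ as soon as $L_k = S$ for all $k \geq r$.

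Identify $S$ with the symmetric bilinear forms on $J[2]$ by $X \mapsto \langle X\cdot,\cdot \rangle$. The functionals $\xi_i = \langle \cdot,c_i \rangle$ form a basis of the dual of $J[2]$. The operator $N_i$ corresponds to $\xi_i \otimes \xi_i$, and for $i < j$ the commutator $[N_i,N_j]$ corresponds to $\xi_i \otimes \xi_j + \xi_j \otimes \xi_i$. Hence these operators span $S$.

For $\gamma = 1 + 2^aX$ and $\delta = 1 + 2^bY$ in $G$ with $a, b \geq 1$, we have
$$\gamma\delta\gamma^{-1}\delta^{-1} = 1 + 2^{a+b}[X,Y]\gamma^{-1}\delta^{-1},$$
so $[L_a,L_b] \subseteq L_{a+b}$. If $k \geq n+n'$ and $i < j$, this gives $[N_i,N_j] \in [L_n,L_{k-n}] \subseteq L_k$. Thus $L_k = S$ for these $k$, and $G \supseteq \Gamma(2^{n+n'})$. The containment is strict because $L_n \neq 0$. This proves (a). In (b), the identity $[N_1,N_2] = N_1 + N_2 + N_{c_1+c_2}$ shows that $L_k = S$ already for $k \geq n'$.
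\end{proof}

\section{Proof of the main theorems} \label{S4}

We first reduce part (a) of each theorem to $\ell = 2$. This reduction is well known and goes back to Serre's theorem on the independence of the rank \cite{Ser}; see also \cite{Z02}. It uses Faltings' theorem \cite[S\"atze 3, 4]{Fal} that the Galois module $V_\ell = T_\ell(J) \otimes \qq_\ell$ is semisimple with commutant $\End_K(J) \otimes \qq_\ell$.

\begin{lemma} \label{indep}
Let $J$ be a Jacobian over a number field $K$. If $G_2$ is open in $\GSp(T_2(J))$, then $G_\ell$ is open in $\GSp(T_\ell(J))$ for every prime $\ell$.
\end{lemma}

\begin{proof}
After a finite extension of $K$, the Zariski closure $H$ of $G_\ell$ is connected. As $G_2$ is still open, $\End_K(J) = \zz$. So $V_\ell$ is absolutely irreducible under $H$, and hence under $\mathrm{Lie}\,H$.

The characteristic polynomials of the elements of a connected linear group are those of the elements of a maximal torus, so their Zariski closure has dimension equal to the rank. By Chebotarev's theorem, for $H$ this is the closure of the set of Frobenius polynomials at the good primes not dividing $2\ell$. These have integer coefficients and are the same on $V_2$ and $V_\ell$. Therefore $H$ contains a maximal torus of $\GSp(V_\ell)$.

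Over $\bar\qq_\ell$ this torus has distinct weights $\omega_1, \dots, \omega_{2g}$, and the roots of $\GSp$ are exactly the differences $\omega_j - \omega_i$ with $i \neq j$. Let $\Phi$ be the set of roots occurring in $\mathrm{Lie}\,H$. A root that is a sum of two elements of $\Phi$ lies in $\Phi$. So for each $i$, the weight spaces with $\omega_j - \omega_i \in \Phi \cup \{0\}$ span a subspace stable under $\mathrm{Lie}\,H$. By irreducibility $\Phi$ contains every root, and $H = \GSp(V_\ell)$.

It follows that $\mathrm{Lie}\,G_\ell$ is an ideal of $\qq_\ell \oplus \mathfrak{sp}(V_\ell)$. It lies in neither summand, because every open subgroup of $G_\ell$ is Zariski dense in $H$. So it is the whole algebra.
\end{proof}

\begin{proof}[Proof (of Theorems \ref{main1} and \ref{main2})]
Put $G = G_2 \cap \Sp(T_2(J))$. Let $\alpha_1, \dots, \alpha_d \in \bar K$ be the roots of $f$, and put $c_i = c_{\alpha_i,\lambda} \in J[2]$. Let $F$ be the completion of the maximal unramified extension of $K_{\mathfrak p}$. Since $\mathfrak p \nmid \Delta$, the polynomial $f$ splits over $F$ and its roots are distinct modulo $\pi$. Exactly one of them, say $\alpha$, is congruent to $\lambda$, and $v(\alpha-\lambda) = v(f(\lambda)) = m$. In Theorem \ref{main2}, no root of $f$ is congruent to $\lambda'$. So Proposition \ref{local} applies in both cases. As $f$ is irreducible, for each $i$ there is a $K$-embedding $\bar K \to \bar F$ sending $\alpha_i$ to $\alpha$. Restricting $I$ along these embeddings, we obtain
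$$N_{c_i} \in L_k(G) \qquad \text{for } 1 \leq i \leq d \text{ and } k \geq n.$$

In Theorem \ref{main1} we have $d \geq 2g$. By (F1), Proposition \ref{group}(a) applies to $c_1, \dots, c_{2g}$ with both levels equal to $n$, so $G \supsetneq \Gamma(2^{2n})$. If $d = 3$, then $g = 1$ and $c_3 = c_1 + c_2$, so $G \supseteq \Gamma(2^n)$ by Proposition \ref{group}(b). The cubic $f$ stays irreducible over the pro-$2$ extension $K(\mu_{2^\infty})$ of $K$, so some element of $G$ sends $c_1$ to $c_2$. Hence this containment is strict too.

In Theorem \ref{main2}, put $c_{d+1} = c_{\lambda',\lambda}$. At $\mathfrak p'$ the only congruent pair of roots is $\{\lambda,\lambda'\}$, so Proposition \ref{local} gives $N_{c_{d+1}} \in L_k(G)$ for $k \geq n'$. Apply Proposition \ref{group}(a) to $c_1, \dots, c_{2g}$. It gives $G \supsetneq \Gamma(2^{2n})$ if $d = 2g$, and $G \supsetneq \Gamma(2^{n+n'})$ if $d = 2g-1$. If $d = 2$, then $c_3 = c_1 + c_2$, and Proposition \ref{group}(b) gives $G \supseteq \Gamma(2^{n'})$.

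This proves part (b) of both theorems. In particular, $G$ has finite index in $\Sp(T_2(J))$. The image of the cyclotomic character has finite index in $\zz_2^\times$, so the closed subgroup $G_2$ has finite index in $\GSp(T_2(J))$ and is open. Part (a) now follows from Lemma \ref{indep}.
\end{proof}

\begin{rmk} \label{odd}
Faltings' theorem is not invoked for part (a) in \cite{Y}, where openness for odd $\ell$ is deduced from the directions of the transvections modulo $2$. That deduction treats the directions as elements of $H_1(C(\mathbb C),\zz)$. The proof of \cite[Proposition 2.6]{Y}, however, constructs them in the prime-to-$p$ completion of this lattice, where a congruence modulo $2$ does not constrain the $\ell$-adic component. We do not see how to complete that step without a global input such as Lemma \ref{indep}.
\end{rmk}

\end{document}
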